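\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
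\DeclareMathOperator{\sgn}{sgn}

\title{Gaussian Compactness of Reachable Sets and the Converse of the Ball-Marsden-Slemrod Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By the Ball-Marsden-Slemrod theorem, the reachable sets of a semi-linear system with finitely many $L^p$-controls are countable unions of relatively compact sets. We determine how much more is true. The answers for $p>1$ and $p=1$ are entirely different.

For $p>1$ we prove a Gaussian compactness principle in Hilbert spaces. It shows that exact controllability in a smaller Hilbert space can occur if and only if the embedding is Hilbert-Schmidt. In Sobolev scales, more than $d/2$ derivatives are therefore lost. For $p=1$ there is no further obstruction. Given any $\sigma$-compact set of states, for instance all states of positive Sobolev regularity, there is a dense set of continuous potentials for which the bilinear Schr\"odinger equation on the $d$-torus joins any two of these states exactly, in any time, with one scalar control.
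\end{abstract}

\noindent\textbf{Key words.} Reachable sets, bilinear and semi-linear systems, Ball-Marsden-Slemrod obstruction, Gaussian width, Hilbert-Schmidt embeddings, Schr\"odinger equation

\smallskip
\noindent\textbf{AMS subject classifications.} 93B03, 93B05, 93C25, 35Q41, 60G15

\section{Introduction}
\label{sec:intro}

Our starting point is a theorem of Dirr \cite{Dirr}, which carries the non-controllability result of Ball, Marsden, and Slemrod \cite{BMS} over to semi-linear systems and to all $L^p$-controls with $p\ge1$. We ask whether the compactness found there is the only restriction on reachable sets.

To fix ideas, consider on a Banach space $X$ the system
\begin{equation}
\label{eq:system}
\dot x(t)=Ax(t)+f_0\big(t,x(t)\big)+\sum_{i=1}^m u_i(t)f_i\big(t,x(t)\big)\,,\quad x(0)=\xi_0\,.
\end{equation}
Throughout, $A$ generates a $C^0$-semigroup and the controls $u_i$ are real-valued. The maps $f_i:[0,\infty)\times X\to X$ are continuous and, on each bounded subset of $[0,\infty)\times X$, Lipschitz in the state uniformly in time. No growth condition is imposed. With the convention $u_0\equiv1$, a \emph{solution} is a continuous function satisfying
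\begin{equation*}
x(t)=\re^{tA}\xi_0+\sum_{i=0}^m\int_0^t u_i(s)\,\re^{(t-s)A}f_i\big(s,x(s)\big)\rd s\,.
\end{equation*}
We write $\cR^p_T(\xi_0)$ for the set of endpoints $x(T)$ of all solutions on $[0,T]$ with controls in $L^p$, and $\cR^p(\xi_0):=\bigcup_{T\ge0}\cR^p_T(\xi_0)$ for the \emph{reachable set}.

The Ball-Marsden-Slemrod theorem says that $\cR^p(\xi_0)$ is a countable union of relatively compact sets, and hence meagre if $\dim X=\infty$. For bilinear systems it was proved in \cite{BMS} when $p>1$, and by Boussa\"id, Caponigro, and Chambrion \cite{BCC19,BCC20} in the long-open case $p=1$. The semi-linear versions are due to Chambrion and Thomann \cite{CT} and to Dirr \cite{Dirr}. The proof in \cite{Dirr} rests on two stability properties:
\begin{itemize}
\item the vector fields map relatively compact sets to relatively compact sets;
\item integration against a bounded set of controls preserves relative compactness.
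\end{itemize}
Compactness, however, says nothing about a space $Y$ which is compactly embedded in $X$. Indeed, Beauchard \cite{Bea} and Beauchard and Laurent \cite{BL} found bilinear Schr\"odinger equations which are locally exactly controllable in such a space. This leads to the following problem:

\medskip\noindent
{\it Which $\sigma$-compact sets are contained in reachable sets? In particular, in which subspaces $Y\subset X$ can a system \eqref{eq:system} be exactly controllable, and does the answer depend on $p$?}
\medskip

In Section \ref{sec:principle} we show that a much stronger property than compactness enjoys similar stability, provided the controls are slightly better than integrable, cf.~Theorem \ref{thm:principle}. It is the property of being a GC-set, known from the theory of Gaussian processes.

In Subsection \ref{subsec:p>1} this solves the problem for Hilbert spaces. For controls in $L(\log L)^{1/2}$, the subsets of reachable sets at a given time are \emph{exactly} the countable unions of GC-sets (Theorem \ref{thm:p>1}). For any $p>1$, exact controllability in a Hilbert space $Y$ can occur \emph{if and only if} $Y\hookrightarrow X$ is Hilbert-Schmidt (Corollary \ref{cor:HS}). Thus a system which is semi-linear in $H^s$ on a bounded $d$-dimensional domain is never exactly controllable in $H^{s+d/2}$. This explains the half derivative lost in \cite{BL}, and it shows that the $H^3$-theorem of \cite{BL} fails on every smooth bounded domain of dimension $d\ge2$. We also determine the entropy exponent of reachable sets in an arbitrary Banach space.

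In Subsection \ref{subsec:p=1} we prove that for $p=1$ the Ball-Marsden-Slemrod theorem has a full converse, already within the Schr\"odinger equations
\begin{equation*}
\ri\partial_t\psi=\big(-\Delta+V(x)+u(t)\mu(x)\big)\psi\,,\quad x\in\TT^d\,.
\end{equation*}
For every $d$, every bounded $V$ and \emph{every} $\sigma$-compact subset $S$ of the unit sphere of $L^2$, there is a dense set of continuous $\mu$ for which any two points of $S$ can be joined exactly in any time (Theorem \ref{thm:p=1}).

Finally, let us describe the closest earlier work. For linear systems with $L^2$-controls it is classical that the input map is Hilbert-Schmidt. Entropy obstructions for particular equations were found by Shirikyan \cite{Shi} for the Euler equations, and by Nersesyan and Nersisyan \cite{NN} for the Schr\"odinger equation with smooth potentials, $W^{1,1}$-controls and Sobolev order below $d$. They transfer the compactness of a set of controls in a weak norm to the states. The estimates of Kolmogorov widths in \cite{ZFB} likewise involve the widths of the set of controls. Here no compactness of the controls is available. On the positive side, the method of \cite{BL} was brought down to $H^1$ in \cite{BD}. Small-time global exact controllability on the circle, with five $L^2$-controls and also for non-linear equations, was recently obtained by Buffe, Duca, and Robert \cite{BDR} for a class of nowhere vanishing states in $H^s$, $s>1/2$, and by Nersesyan \cite{Ner} in $H^2$. These results rest on one-dimensional moment problems and allow explicit potentials. Our potentials are merely continuous and are constructed from $S$.

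\section{A Gaussian Compactness Principle}
\label{sec:principle}

\subsection*{Notation and Preliminaries}

In this section $X$ is a real Hilbert space; complex spaces are regarded as real ones. For a finite set $F\subset X$ let $w(F):=\EE\max_{\xi\in F}\langle\gamma,\xi\rangle$, where $\gamma$ is a standard Gaussian vector in any finite-dimensional subspace containing $F$. The \emph{Gaussian width} $w(S)$ of $S\subset X$ is the supremum of $w(F)$ over all finite $F\subset S$. It does not change under translation, reflection or closure, and $w(S+S')\le w(S)+w(S')$. We need three classical facts, cf.~\cite[Chap.~3]{LT} and \cite[Chaps.~5 and 13]{BLM}.
\begin{itemize}
\item[(G1)] (Sudakov-Fernique) If $\phi:S\to X$ is $L$-Lipschitz, then $w(\phi(S))\le Lw(S)$.
\item[(G2)] (Sudakov) If $w(S)<\infty$, then $S$ is relatively compact.
\item[(G3)] (Concentration) If $F$ lies in the ball of radius $\sigma>0$ around $0$, then $G:=\max_{\xi\in F}\langle\gamma,\xi\rangle$ satisfies $\EE\,\re^{\lambda(G-\EE G)}\le\re^{\lambda^2\sigma^2/2}$ for all $\lambda\in\RR$.
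\end{itemize}
For $G$ as in (G3) and subsets $S_1,\dots,S_N$ of the same ball, one has the standard consequences
\begin{equation}
\label{eq:concentration}
\EE\exp\frac{(G-\EE G)^2}{4\sigma^2}\le2
\qquad\text{and}\qquad
w\Big(\bigcup_{j=1}^NS_j\Big)\le\max_jw(S_j)+\sigma\sqrt{2\log N}\,.
\end{equation}

Replacing the diameter by the width in Kuratowski's measure of non-compactness, we set
\begin{equation*}
\beta(S):=\inf\{\varepsilon>0: S\text{ is a finite union of sets of width at most }\varepsilon\}\,.
\end{equation*}
Then $\beta(S\cup-S)=\beta(S)$, and (G1) holds for $\beta$ as well. We call $S$ a \emph{GC-set} if $\beta(S)=0$. The name goes back to Dudley \cite{Dud}, whose definition by sample continuity is equivalent but will not be used. By (G2) and \eqref{eq:concentration}, GC-sets have finite width and are relatively compact.

Finally, let $\Psi(v):=|v|\sqrt{\log(\re+|v|)}$. For fixed $T>0$ we put
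\begin{equation*}
\cZ_r:=\Big\{v\in L^1([0,T],\RR):\int_0^T\Psi(v(s))\rd s\le r\Big\}\,,\qquad\cZ:=\bigcup_{r>0}\cZ_r\,.
\end{equation*}
The vector space $\cZ$ is the Zygmund class $L(\log L)^{1/2}$. It contains $L^p$ for every $p>1$.

\begin{theorem}[Gaussian Compactness Principle]
\label{thm:principle}
Let $D\subset X$ be compact, let $r>0$, and assume the following:
\begin{enumerate}
\item[(a)] The maps $k_i(t,s,\xi)\in X$, $i=0,\dots,m$, are continuous on $\{0\le s\le t\le T\}\times D$ and $L$-Lipschitz in $\xi$.
\item[(b)] The sets $H_t\subset X$, $t\in[0,T]$, are GC-sets with $\sup_tw(H_t)<\infty$.
\end{enumerate}
Let $\cX$ be the set of all $x\in C([0,T],D)$ for which there are $u_0,\dots,u_m\in\cZ_r$ with
\begin{equation}
\label{eq:volterra}
x(t)-\sum_{i=0}^m\int_0^tu_i(s)\,k_i\big(t,s,x(s)\big)\rd s\in H_t\quad\text{for all }t\in[0,T]\,.
\end{equation}
Then $R_t:=\{x(t):x\in\cX\}$ is a GC-set for every $t\in[0,T]$.
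\end{theorem}

The plan is to derive a Gronwall inequality first for $w(R_t)$ and then for $\beta(R_t)$. The vector fields are handled by (G1), and the integration by Lemma \ref{lem:integration}. Gronwall arguments for measures of non-compactness go back to Ambrosetti \cite{Amb}. The good behavior of Gaussian widths under Lipschitz maps and convex combinations is a familiar tool in learning theory \cite{BM}.

For a bounded measurable function $\varphi\ge0$ we write $N_t(\varphi):=\sup_{v\in\cZ_r}\int_0^t|v|\varphi\rd s$.

\begin{lemma}
\label{lem:gronwall}
\begin{enumerate}
\item[(a)] If $\varphi_n\to\varphi$ pointwise and boundedly, then $N_t(\varphi_n)\to N_t(\varphi)$.
\item[(b)] If $c,K\ge0$ and $\varphi(t)\le c+KN_t(\varphi)$ on $[0,T]$, then $\varphi\le Cc$, where $C$ depends only on $K$, $r$ and $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinguishing $|v|\le\lambda$ and $|v|>\lambda$, we get for every $\lambda>1$
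\begin{equation*}
N_t(\varphi)\le\lambda\int_0^t\varphi\rd s+\frac{r}{\sqrt{\log\lambda}}\,\sup_{[0,t]}\varphi\,.
\end{equation*}
Applied to $|\varphi_n-\varphi|$, this gives (a). For (b), choose $\lambda$ with $2Kr\le\sqrt{\log\lambda}$. Then $\varphi^*(t):=\sup_{[0,t]}\varphi$ satisfies $\varphi^*(t)\le2c+2K\lambda\int_0^t\varphi^*\rd s$, and Gronwall's lemma applies.
\end{proof}

\begin{lemma}
\label{lem:integration}
Let $\mathcal G$ be a set of continuous maps $g:[0,t]\to X$ with $\|g\|_\infty\le\sigma$, and assume that $\varphi(s):=w(\{\pm g(s):g\in\mathcal G\})$ is bounded. Then
\begin{equation*}
w\Big(\Big\{\int_0^tv(s)g(s)\rd s:v\in\cZ_r\,,\ g\in\mathcal G\Big\}\Big)\le N_t(\varphi)+(4r+2T)\sigma\,.
\end{equation*}
\end{lemma}

\begin{proof}
The function $\varphi$ is a supremum of continuous functions and hence measurable. We may assume $\sigma>0$, and it suffices to consider finitely many pairs $(v_j,g_j)$. The orthogonal projection onto the span of the corresponding integrals fixes these integrals and increases neither $\sigma$ nor $\varphi$. So we may also assume $\dim X<\infty$. Put
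\begin{equation*}
G(s):=\max_j|\langle\gamma,g_j(s)\rangle|\qquad\text{and}\qquad y(s):=|G(s)-\EE G(s)|/\sigma\,.
\end{equation*}
Then $G\le\varphi+\sigma y$. Moreover, $|v|y\le4\Psi(v)+\re^{y^2/4}$ for all $v\in\RR$ and $y\ge0$. Indeed, either $y\le4\sqrt{\log(\re+|v|)}$, or else $|v|y\le y\re^{y^2/16}\le\re^{y^2/4}$. Hence
\begin{equation*}
\max_j\Big\langle\gamma,\int_0^tv_jg_j\rd s\Big\rangle\le\max_j\int_0^t|v_j|G\rd s\le N_t(\varphi)+4r\sigma+\sigma\int_0^t\re^{y(s)^2/4}\rd s\,.
\end{equation*}
Now take expectations and use \eqref{eq:concentration}.
\end{proof}

If $X$ is separable, we fix an orthonormal basis and denote by $Q_n$ the orthogonal projection which removes the first $n$ coordinates.

\begin{lemma}
\label{lem:tails}
If $X$ is separable and $w(S)<\infty$, then $\beta(S)=\lim_{n\to\infty}w(Q_nS)$.
\end{lemma}

\begin{proof}
The sequence decreases by (G1). Since $S$ is bounded, it splits into finitely many sets $S_j$ such that $(I-Q_n)S_j$ has diameter at most $\varepsilon$. Then $w(S_j)\le w(Q_nS)+\varepsilon\sqrt n$, and so $\beta(S)\le w(Q_nS)$. Conversely, let $S=S_1\cup\dots\cup S_N$. By (G2), $\sigma_n:=\sup_{\xi\in S}\|Q_n\xi\|\to0$. By \eqref{eq:concentration}, $w(Q_nS)\le\max_jw(S_j)+\sigma_n\sqrt{2\log N}$. Thus the limit is at most $\beta(S)$.
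\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Passing to the closed span of $D$ and of the ranges of the $k_i$, and intersecting $H_t$ with it, we may assume that $X$ is separable. Let $b$ be a bound for all $\|k_i\|$.

First let $\cX'\subset\cX$ be finite and $\varphi(t):=w(\{x(t):x\in\cX'\})$. This function is continuous. By (G1) and \eqref{eq:concentration}, the set $\{\pm k_i(t,s,x(s)):x\in\cX'\}$ has width at most $L\varphi(s)+2b$. Hence \eqref{eq:volterra} and Lemma \ref{lem:integration} give
\begin{equation*}
\varphi(t)\le c+(m+1)L\,N_t(\varphi)
\end{equation*}
with $c$ independent of $t$ and $\cX'$. Lemma \ref{lem:gronwall}(b) bounds $\varphi$ independently of $\cX'$, so $\sup_tw(R_t)<\infty$.

Next let $\varphi(t):=\beta(R_t)$. This function is bounded, and it is measurable by Lemma \ref{lem:tails}. Fix $t$ and put $S_i(s):=\{\pm k_i(t,s,\xi):\xi\in R_s\}$. The ranges of the $k_i$ are compact, so $\sigma_n:=\max_i\sup\|Q_nk_i\|\to0$. Applying $Q_n$ to \eqref{eq:volterra} and using Lemma \ref{lem:integration} again, we obtain
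\begin{equation*}
w(Q_nR_t)\le w(Q_nH_t)+\sum_{i=0}^mN_t\big(w(Q_nS_i(\cdot))\big)+(m+1)(4r+2T)\sigma_n\,.
\end{equation*}
By Lemma \ref{lem:tails}, $w(Q_nH_t)\to0$ and $w(Q_nS_i(s))\to\beta(S_i(s))\le L\varphi(s)$. The latter convergence is bounded by the first step. Thus Lemma \ref{lem:gronwall}(a) yields $\varphi(t)\le(m+1)LN_t(\varphi)$, and part (b) with $c=0$ shows $\varphi=0$.
\end{proof}

The link to exact controllability is the following well-known fact, cf.~\cite{Dud}.

\begin{lemma}
\label{lem:HS}
Let $Y$ be a Hilbert space which is continuously embedded in $X$. If some ball of $Y$ has finite width in $X$, then the embedding is Hilbert-Schmidt.
\end{lemma}

\begin{proof}
We may take the unit ball $B$. For $y_1,\dots,y_n$ orthonormal in $Y$, put $G:=(\sum_k\langle\gamma,y_k\rangle_X^2)^{1/2}$. Then $\EE G\le w(B)$ and $\EE G^4\le3(\EE G^2)^2$. H\"older's inequality gives $\sum_k\|y_k\|_X^2=\EE G^2\le3(\EE G)^2\le3w(B)^2$.
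\end{proof}

\section{Applications and the Converse of the Ball-Marsden-Slemrod Theorem}
\label{sec:application}

We now return to \eqref{eq:system}. The two subsections can be read independently. The first one is based on Theorem \ref{thm:principle}; the examples which show that its results are sharp are collected in Appendix \ref{sec:examples}. The second one is constructive and uses only the averaging lemma of Appendix \ref{sec:technical} and classical Fourier analysis.

\subsection{The case $p>1$}
\label{subsec:p>1}

Let $\cR^{\cZ}_T(\xi_0)$ and $\cR^{\cZ}(\xi_0)$ be the reachable sets for controls in $L(\log L)^{1/2}$. They contain $\cR^p_T(\xi_0)$ and $\cR^p(\xi_0)$, respectively, for all $p>1$.

\begin{theorem}
\label{thm:p>1}
Let $X$ be a Hilbert space and $T>0$.
\begin{enumerate}
\item[(a)] For every system \eqref{eq:system} and every $\xi_0\in X$, the set $\cR_T^{\cZ}(\xi_0)$ is a countable union of GC-sets.
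\item[(b)] The same holds for $\cR^{\cZ}(\xi_0)$ if the $f_i$ are autonomous and $t\mapsto\re^{tA}\xi_0$ is locally H\"older continuous on $[0,\infty)$, for instance if $\xi_0\in D(A)$.
\item[(c)] Conversely, every countable union of GC-sets in $X$ is contained in $\cR_T^{\cZ}(0)$ for some system \eqref{eq:system} with $m=1$.
\end{enumerate}
\end{theorem}

\begin{corollary}[Hilbert-Schmidt Criterion]
\label{cor:HS}
Let $Y$ be an infinite-dimensional Hilbert space which is continuously embedded in the Hilbert space $X$, and let $T>0$.
\begin{enumerate}
\item[(a)] Suppose the embedding is not Hilbert-Schmidt. Then $Y\cap(\cR^{\cZ}_T(\xi_0)-\eta)$ is meagre in $Y$ for every system \eqref{eq:system} and all $\xi_0,\eta\in X$. In the situation of Theorem \ref{thm:p>1}(b), the same holds for $\cR^{\cZ}(\xi_0)$.
\item[(b)] Suppose the embedding is Hilbert-Schmidt. Then there is a real-linear system $\dot x=Ax+u(t)b$ on $X$ which joins any two points of $Y$ in time $T$ by a continuous control.
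\end{enumerate}
\end{corollary}

As an application, consider the Schr\"odinger equation with real potentials
\begin{equation}
\label{eq:schroedinger}
\ri\partial_t\psi=\Big(-\Delta+V(x)+\sum_{i=1}^mu_i(t)\mu_i(x)\Big)\psi\,,\quad x\in\Omega\,.
\end{equation}
Here $\Omega$ is either $\TT^d$ or a smooth bounded domain in $\RR^d$ with Dirichlet conditions. Let $H^s_{(0)}:=D((1-\Delta)^{s/2})$, and let $\bS$ be the unit sphere of $L^2(\Omega)$.

\begin{corollary}
\label{cor:schroedinger}
Assume one of the following:
\begin{enumerate}
\item[(a)] $V,\mu_1,\dots,\mu_m\in L^\infty(\Omega)$ and $0<\sigma\le d/2$;
\item[(b)] $V,\mu_1,\dots,\mu_m\in C^\infty(\overline\Omega)$ and $0<\sigma<(d+5)/2$.
\end{enumerate}
Then for every $\psi_0\in H^\sigma_{(0)}\cap\bS$, the set $\cR^{\cZ}(\psi_0)\cap H^\sigma_{(0)}$ is meagre in $H^\sigma_{(0)}\cap\bS$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] For $d=1$ the bound $\sigma<3$ in Corollary \ref{cor:schroedinger}(b) is optimal, because \cite{BL} gives local exact controllability in $H^3_{(0)}$ with $L^2$-controls. For $d\ge2$ the corollary rules out such a result in $H^3_{(0)}$, for any time and any number of smooth potentials.
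\item[(b)] The class $L(\log L)^{1/2}$ is the one in Zygmund's theorem on lacunary Fourier coefficients \cite[Chap.~XII]{Zyg}. Corollary \ref{cor:HS}(a) fails for $L(\log L)^\theta$ with any $\theta<1/2$, cf.~Remark \ref{rem:theta}.
\end{enumerate}
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:HS}]
Let $K$ be the closure of a GC-set. Then $Y\cap(K-\eta)$ is closed in $Y$. If the embedding is not Hilbert-Schmidt, it has no interior points by Lemma \ref{lem:HS}. So (a) follows from Theorem \ref{thm:p>1}. Part (b) is proved in Appendix \ref{sec:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:schroedinger}]
Take $s=0$ in case (a), and $\max\{0,\sigma-d/2\}\le s<\min\{\sigma,5/2\}$ in case (b). The potentials act as bounded operators on $X:=H^s_{(0)}$. For domains in case (b) this follows from $H^s_{(0)}=H^s\cap H^1_0$ for $1\le s<5/2$, cf.~\cite{Fuj}, and from interpolation for $s<1$. Since $\sigma>s$, the curve $\re^{\ri t\Delta}\psi_0$ is H\"older continuous in $X$. So Theorem \ref{thm:p>1}(b) applies with $A=\ri\Delta$.

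By Weyl's law, the singular values of $Y:=H^\sigma_{(0)}\hookrightarrow X$ are comparable to $k^{-(\sigma-s)/d}$. They are not square summable. Let $K$ be the closure of a GC-set in $X$. If $K\cap Y\cap\bS$ had an interior point in $Y\cap\bS$, then $K':=\{\lambda\psi:0\le\lambda\le2,\ \psi\in K\}$ would contain a ball of $Y$. As $w(K')\le2w(K\cup\{0\})<\infty$, this contradicts Lemma \ref{lem:HS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p>1}]
(a) It suffices to treat, for each $r\in\NN$, the solutions with $\|x\|_\infty\le r$ and $u_0,\dots,u_m\in\cZ_r$. They remain solutions if we compose the $f_i$ with the radial retraction onto the ball of radius $r$. So we may assume that the $f_i$ are bounded on $[0,T]\times X$ and globally Lipschitz in the state. For such systems, the set of all values $x(t)$, $t\le T$, of solutions with $\|u_i\|_1\le r$ is relatively compact \cite[Sec.~3.2]{Dirr}. Let $D$ be its closure. Now apply Theorem \ref{thm:principle} with $k_i(t,s,\xi):=\re^{(t-s)A}f_i(s,\xi)$ and $H_t:=\{\re^{tA}\xi_0\}$.

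(b) Keep $r$, $D$ and $k_i$, and let $H_t:=\{\re^{sA}\xi_0:0\le s\le T\}$ for all $t$. Dudley's bound \cite{Dud} states that $w(S)\le C\int_0^\infty\sqrt{\log N(S,\varepsilon)}\rd\varepsilon$, where $N(S,\varepsilon)$ is the least number of $\varepsilon$-balls covering $S$. So an $\alpha$-H\"older arc over an interval of length $\delta$ has width $O(\delta^\alpha)$, and $H_t$ is a GC-set. Let $x$ be a solution as above, but on $[0,T-t_0]$ with $0\le t_0\le T$. Delay $x$ and all controls, including $u_0$, by $t_0$, and extend them to $[0,t_0)$ by $\xi_0$ and $0$, respectively. The delayed function satisfies \eqref{eq:volterra} and has the same endpoint. Thus all these endpoints lie in one GC-set. Finally, take the union over $r,T\in\NN$.

Part (c) is proved in Appendix \ref{sec:examples}.
\end{proof}

In a Banach space, the gain over compactness is governed by the geometry of the space. Recall that $X$ has \emph{type} $\kappa\in[1,2]$ if $\EE\|\sum_j\eta_j\|^\kappa\le C\sum_j\EE\|\eta_j\|^\kappa$ for all finite families of independent centered random vectors, cf.~\cite[Chap.~9]{LT}. We write $\kappa':=\kappa/(\kappa-1)$.

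\begin{theorem}
\label{thm:banach}
Let $X$ be an infinite-dimensional Banach space, $p>1$ and $T>0$.
\begin{enumerate}
\item[(a)] If $X$ has type $\kappa>1$, then for every system \eqref{eq:system} the set $\cR^p_T(\xi_0)$ is a countable union of sets $K$ with $\log N(K,\varepsilon)=O(\varepsilon^{-\kappa'})$.
\item[(b)] Let $\kappa_0$ be the supremum of the types of $X$. If $\kappa_0>1$, the conclusion of (a) is false for every exponent smaller than $\kappa_0'$. If $\kappa_0=1$, it is false for every non-increasing function $h(\varepsilon)$ in place of $\varepsilon^{-\kappa'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (b) is proved in Appendix \ref{sec:examples}. For (a) we use a non-linear version of Maurey's sampling method \cite{Pis}. We may assume $p<\infty$, $\|u_i\|_p\le r$, and that the kernels $k_i$ of the previous proof are bounded and globally $L$-Lipschitz. Splitting the controls into positive and negative parts, we may also assume $u_i\ge0$. We regard $u$ as a function on $E:=[0,T]\times\{0,\dots,m\}$. All constants below are independent of $u$ and of $n\in\NN$.

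For a finite set $\omega\subset E$ define recursively
\begin{equation*}
y_\omega(t):=\re^{tA}\xi_0+\frac1n\sum_{(s,i)\in\omega,\ s<t}k_i\big(t,s,y_\omega(s)\big)\,.
\end{equation*}
Let $\PP_u$ be the law of the Poisson process on $E$ with intensity $nu$. Let $x$ be the solution with control $u$, and put $\delta(t):=\EE_u\|y_\omega(t)-x(t)\|$. This is a bounded function. Since $y_\omega(s)$ depends only on the points before $s$, the Mecke formula \cite[Thm.~4.1]{LP} gives
\begin{equation*}
\delta(t)\le L\sum_i\int_0^tu_i(s)\delta(s)\rd s+\frac1n\,\EE_u\Big\|\sum_{z\in\omega}g(z)-n\int_Eug\Big\|\,,
\end{equation*}
where $g(s,i):=k_i(t,s,x(s))$ for $s<t$ and $g(s,i):=0$ otherwise. The number of points of $\omega$ has mean and variance $O(n)$. Conditioned on this number, the points are independent and identically distributed. By the type inequality, the last expectation is therefore $O(n^{1/\kappa}+n^{1/2})$. Gronwall's lemma yields $\delta(T)\le\varepsilon_n:=Cn^{-1/\kappa'}$. Hence the event $B_u:=\{\omega:\|y_\omega(T)-x(T)\|\le2\varepsilon_n\}$ has $\PP_u(B_u)\ge1/2$.

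The density of $\PP_u$ with respect to $\PP_1$ is $\exp(n\int_E(1-u))\prod_{z\in\omega}u(z)$. Its $p$-th moment equals $\exp(n\int_E(u^p-pu+p-1))\le\re^{Cn}$. By H\"older's inequality, $\PP_1(B_u)\ge\re^{-C'n}$. Endpoints at distance greater than $4\varepsilon_n$ give disjoint events. So a set of endpoints with such mutual distances has at most $\re^{C'n}$ elements, which proves (a).
\end{proof}

\subsection{The case $p=1$}
\label{subsec:p=1}

We now consider \eqref{eq:schroedinger} on $\TT^d=(\RR/2\pi\ZZ)^d$, $d\ge1$, with a single control:
\begin{equation}
\label{eq:torus}
\ri\partial_t\psi=\big(-\Delta+V(x)+u(t)\mu(x)\big)\psi\,.
\end{equation}
All tori carry the normalized measure, so the constant function $\one$ belongs to $\bS$. Norms without subscript are $L^2$-norms or operator norms.

\begin{theorem}
\label{thm:p=1}
Let $V\in L^\infty(\TT^d,\RR)$, and let $S\subset\bS$ be a countable union of relatively compact sets. Then there is a dense set of potentials $\mu\in C(\TT^d,\RR)$ with the following property. For all $\psi_0,\psi_1\in S$ and all $T>0$ there is $u\in L^1([0,T],\RR)$ such that the solution of \eqref{eq:torus} with $\psi(0)=\psi_0$ satisfies $\psi(T)=\psi_1$.
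\end{theorem}

Combining this with \cite{BCC19} or \cite{Dirr}, Rellich's theorem and Corollary \ref{cor:schroedinger}(a), we obtain at once:

\begin{corollary}
\begin{enumerate}
\item[(a)] Let $\psi_0\in\bS$. A subset of $\bS$ is contained in the reachable set $\cR^1(\psi_0)$ of \eqref{eq:torus} for some continuous $\mu$ if and only if it is a countable union of relatively compact sets.
\item[(b)] For a dense set of continuous $\mu$, equation \eqref{eq:torus} is globally exactly controllable in any time on $\bS\cap\bigcup_{\sigma>0}H^\sigma(\TT^d)$ by $L^1$-controls. By $L^p$-controls with $p>1$, it is not even locally exactly controllable in $\bS\cap H^\sigma(\TT^d)$ for any $0<\sigma\le d/2$ and any bounded $\mu$.
\end{enumerate}
\end{corollary}

\begin{remark}
We steer each state to $\one$ in infinitely many steps. Each step reduces the distance to $\one$ by a fixed factor and uses a new, rapidly oscillating summand of $\mu$. The difficulty is that $S$ is arbitrary, so the $L^1$-cost of a step must depend neither on the regularity of the states nor on their number. Lemma \ref{lem:contraction} removes the first dependence, and Lemmas \ref{lem:ensemble} and \ref{lem:phases} remove the second.

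Several ingredients have a history. Phase multiplications alternating with short free flights are the building blocks of \cite{DN,BP}. Resonant averaging is standard in quantum control \cite{Cha}, and addressing many systems by one input is the theme of ensemble control \cite{LK}. The inductive choice of $\mu$ is in the spirit of \cite{AK}.
\end{remark}

From now on a \emph{control} is a real function $u\in L^1([0,\tau])$ together with its duration $\tau$, and $u*u'$ denotes $u$ followed by $u'$. We write $U_\mu(u)$ for the unitary propagator of \eqref{eq:torus} over $[0,\tau]$, and $U^0_\mu(u)$ for the one with $V=0$. By Duhamel's formula,
\begin{equation}
\label{eq:duhamel}
\|U_\mu(u)-U_{\mu'}(u)\|\le\|u\|_1\|\mu-\mu'\|_\infty\,,\qquad\|U_\mu(u)-U^0_\mu(u)\|\le\tau\|V\|_\infty\,.
\end{equation}
We shall also use that, for $\Phi\in C(\TT^d\times\TT)$ and $\omega\in\ZZ^d\setminus\{0\}$,
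\begin{equation}
\label{eq:two-scale}
\|\Phi(x,L\omega\cdot x)\|_{L^2(\TT^d)}\to\|\Phi\|_{L^2(\TT^d\times\TT)}\quad\text{as }L\to\infty\,,\ L\in\NN\,.
\end{equation}
This is clear for trigonometric polynomials and follows in general by uniform approximation.

\begin{lemma}
\label{lem:contraction}
There is an absolute constant $q\in(\frac12,1)$ with the following property. For every smooth $\psi\in\bS$ and every $\tau>0$ there is an operator $P$ with
\begin{equation*}
\|P\psi-\one\|\le q\|\psi-\one\|
\end{equation*}
which is a product, in some order, of at most four operators $\re^{\ri t\Delta}$ with $0\le t\le\tau$ and at most five multiplications by $\re^{\ri\varphi}$ with $\varphi\in C^\infty(\TT^d,\RR)$ and $\|\varphi\|_\infty\le\pi\min\{1,\|\psi-\one\|^{1/2}\}$.
\end{lemma}

\begin{proof}
Let $z:=\int\psi\rd x$, so that $\|\psi-\one\|^2=2-2\Rea z$. If $\Rea z<0$, we first apply the constant phase $\pi$, which is admissible and decreases the distance to $\one$. So let $\Rea z\ge0$ and $h:=\psi-\one\ne0$.

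\emph{Step 1: A lower bound in $L^1$.} We work in $L^2(\TT^d\times\TT)$, with variables $(x,\theta)$. For $y\in\TT^d$ and $\sigma\in\TT$ define a unitary operator $R$ by
\begin{equation*}
R\big(f(x)\re^{\ri k\theta}\big):=f(x-ky)\,\re^{\ri k\theta-\ri k^2\sigma}\,,\quad k\in\ZZ\,.
\end{equation*}
It preserves smoothness and fixes $\psi$ and $\one$. If $M$ is a power of $2$, there are signs $\epsilon_k$ with $|\sum_{k=1}^M\epsilon_k\re^{\ri k\theta}|\le\sqrt{2M}$ for all $\theta$ (Rudin-Shapiro polynomials, cf.~\cite{Rud}). Thus
\begin{equation*}
W(\theta):=\frac1{\sqrt{2M}}\sum_{k=1}^M\epsilon_k\cos k\theta
\end{equation*}
satisfies $|W|\le1$. Consider
\begin{equation*}
Q:=R(W\psi)-\overline\psi\,RW=\frac1{\sqrt{8M}}\sum_{1\le|k|\le M}\epsilon_{|k|}\big(\psi(x-ky)-\overline{\psi(x)}\big)\re^{\ri k\theta-\ri k^2\sigma}\,.
\end{equation*}
Fix $x$, regard $Q$ as a function of $(\theta,\sigma)\in\TT^2$, and let $\varrho(x)$ be its $L^2$-norm. The numbers $k+l$ and $k^2+l^2$ determine $\{k,l\}$, so $\|Q\|_4^4\le2\varrho^4$; this is Zygmund's argument \cite{Zyg74}. Since $k^2+l^2>0$, the mean of $Q^2$ vanishes, so $\|\Rea Q\|_2^2=\varrho^2/2$. H\"older's inequality $\|f\|_2^3\le\|f\|_1\|f\|_4^2$ now gives $\|\Rea Q\|_1\ge\varrho(x)/4$.

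If the multiples of $y$ are equidistributed in $\TT^d$, then $\varrho(x)\to\frac12\|\psi-\overline{\psi(x)}\one\|$ boundedly as $M\to\infty$. Furthermore,
\begin{equation*}
\int\|\psi-\overline{\psi(x)}\one\|\rd x\ge\|\psi-\overline z\one\|=\sqrt{1-(\Rea z)^2+3(\Ima z)^2}\ge\sqrt{1-\Rea z}=\frac{\|h\|}{\sqrt2}\,.
\end{equation*}
So we can fix $M$ with $\int\varrho\rd x>\|h\|/3$. By continuity this persists for a nearby rational point $y=s\omega$, where $\omega\in\ZZ^d\setminus\{0\}$ and $0<s<2\pi$. By Fubini's theorem there is $\sigma$ with $\iint|\Rea Q|\rd x\rd\theta>\|h\|/12$. Hence there is a smooth real function $W'(x,\theta)$ with
\begin{equation}
\label{eq:correlation}
|W'|\le1\qquad\text{and}\qquad\iint W'\,\Rea Q\rd x\rd\theta\ge\frac{\|h\|}{12}\,.
\end{equation}

\emph{Step 2: A commutator.} Regard $W$ and $W'$ as multiplication operators, and put $\widetilde W:=R^{-1}W'R$ and $g:=[W,\widetilde W]\one$. Then $\|g\|\le2$. The commutator is skew-adjoint, so $\Rea\langle\one,g\rangle=0$. Therefore, by \eqref{eq:correlation},
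\begin{equation*}
\Rea\langle h,g\rangle=\Rea\langle R(W\psi),W'\rangle-\Rea\langle\psi,W'RW\rangle=\iint W'\,\Rea Q\rd x\rd\theta\ge\frac{\|h\|}{12}\,.
\end{equation*}
For $0\le\delta\le1$ let
\begin{equation*}
\Gamma:=\re^{\ri\delta W}\big(R^{-1}\re^{\ri\delta W'}R\big)\re^{-\ri\delta W}\big(R^{-1}\re^{-\ri\delta W'}R\big)\,.
\end{equation*}
Taylor expansion gives $\|\Gamma^{-1}-I-\delta^2[W,\widetilde W]\|\le C_0\delta^3$ with an absolute constant $C_0$. Choosing $\delta^2=c\|h\|$ with $0<c\le1/2$, we find
\begin{equation*}
\|\Gamma\psi-\one\|=\|\psi-\Gamma^{-1}\one\|\le\|h-\delta^2g\|+C_0\delta^3\le\Big(\sqrt{1-c/6+4c^2}+2C_0c^{3/2}\Big)\|h\|\,.
\end{equation*}
Fix $c$ so small that the last factor is less than $1$, and let $q\in(\frac12,1)$ be strictly larger than this factor.

\emph{Step 3: Return to $\TT^d$.} Let $(E_L\Phi)(x):=\Phi(x,L\omega\cdot x)$. Choose $t_L>0$ with $2Lt_L\to s$ and $L^2|\omega|^2t_L\equiv\sigma$ modulo $2\pi$. This is possible because the solutions of the congruence have spacing $O(L^{-2})$. For all $\xi\in\ZZ^d$ and $k\in\ZZ$,
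\begin{equation*}
\re^{-\ri t_L|\xi+kL\omega|^2}\to\re^{-\ri k\xi\cdot y-\ri k^2\sigma}\,.
\end{equation*}
Expanding a smooth $\Phi$ into its absolutely convergent Fourier series, we get $\|\re^{\ri t_L\Delta}E_L\Phi-E_LR\Phi\|\to0$. Replacing $(s,\sigma)$ by $(2\pi-s,-\sigma)$ gives times $t_L'>0$, $t_L'\to0$, with the same property for $R^{-1}$. Moreover, $E_L$ is multiplicative. Let $P_L$ arise from $\Gamma$ by replacing $R$, $R^{-1}$, $W$, $W'$ with $\re^{\ri t_L\Delta}$, $\re^{\ri t'_L\Delta}$, $E_LW$, $E_LW'$. Then $\|P_L\psi-E_L\Gamma\psi\|\to0$, and \eqref{eq:two-scale} yields $\|P_L\psi-\one\|\to\|\Gamma\psi-\one\|<q\|h\|$. Take $P:=P_L$ with $L$ large.
\end{proof}

Next we have to produce arbitrarily many phases with one potential. Fix $a>0$. For $n\in\NN$ and $v\in L^\infty([0,2\pi],\RR)$, let $\Lambda_n(v)\in L^2(\TT)$ be the value at time $2\pi$ of the solution of
\begin{equation*}
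\ri\partial_t\chi=-n^2\partial_\theta^2\chi+a\,v(t)\cos\theta\,\chi\,,\quad\chi(0)=\one\,.
\end{equation*}
The point of the following lemma is that the cost does not depend on $N$.

\begin{lemma}
\label{lem:ensemble}
Let $\mathcal A\subset[-\pi,\pi]^N$ be finite and $\varepsilon>0$. Then there are $n_1,\dots,n_N\in\NN$ and, for each $\alpha\in\mathcal A$, a function $v\in L^\infty([0,2\pi],\RR)$ such that
\begin{equation*}
\|v\|_1\le\frac{13}{a}|\alpha|_\infty^{1/2}\,,\qquad\Big|\int_0^{2\pi}v\rd t\Big|\le\varepsilon\,,\qquad\max_j\|\Lambda_{n_j}(v)-\re^{\ri\alpha_j}\one\|\le\varepsilon\,.
\end{equation*}
\end{lemma}

\begin{proof}
\emph{Step 1: Averaging.} Put $M(s):=\re^{-\ri s\partial_\theta^2}\cos\theta\,\re^{\ri s\partial_\theta^2}$. The function $\re^{-\ri tn^2\partial_\theta^2}\chi(t)$ solves the linear equation with generator $-\ri a\,v(t)M(n^2t)$, and it equals $\chi(t)$ at $t=0$ and $t=2\pi$. Let $\Pi_l$ be the projection onto the span of $\re^{\pm\ri l\theta}$, $l\ge0$. Then
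\begin{equation*}
M(s)=\sum_{|l-l'|=1}\re^{\ri s(l^2-l'^2)}\,\Pi_l\cos\theta\,\Pi_{l'}\,.
\end{equation*}
So the means of $M(s)$, $\re^{\ri s}M(s)$ and $\re^{-\ri s}M(s)$ over a period are $0$, $\Pi_0\cos\theta\,\Pi_1$ and $\Pi_1\cos\theta\,\Pi_0$. For a bounded complex function $\zeta$ let $\Lambda_\infty(\zeta):=c_0(2\pi)+c_1(2\pi)\sqrt2\cos\theta$, where
\begin{equation*}
\ri\dot c_0=\frac a{\sqrt8}\,\zeta c_1\,,\qquad\ri\dot c_1=\frac a{\sqrt8}\,\overline\zeta c_0\,,\qquad c_0(0)=1\,,\quad c_1(0)=0\,.
\end{equation*}
Let $\rho$ be real and $z$ complex, both bounded and measurable. Since rapidly oscillating periodic factors average out under the integral, Lemma \ref{lem:averaging} gives
\begin{equation}
\label{eq:rwa}
\Lambda_n\Big(\rho\,\big(1+\Rea(z\re^{\ri n^2t})\big)\Big)\to\Lambda_\infty(\rho z)\quad\text{as }n\to\infty\,.
\end{equation}
The same lemma shows that $\Lambda_n$, for fixed $n$, and $\Lambda_\infty$ map weak-$*$ convergent sequences in $L^\infty$ to convergent sequences.

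\emph{Step 2: One phase.} For $|\gamma|\le1/2$ put $g:=\sqrt{|\gamma|-\gamma^2}$, $\lambda:=2\gamma-\sgn\gamma$ and $\zeta(t):=\sqrt8\,a^{-1}g\,\re^{\ri\lambda t}$. Then $b:=(c_0,\re^{\ri\lambda t}c_1)^\top$ satisfies
\begin{equation*}
\ri\dot b=\begin{pmatrix}0&g\\g&-\lambda\end{pmatrix}b\,.
\end{equation*}
This matrix has the eigenvalues $-\gamma$ and $-\gamma+\sgn\gamma$. Hence $\Lambda_\infty(\zeta)=\re^{2\pi\ri\gamma}\one$. Taking $\gamma=\alpha_j/2\pi$, we obtain functions $\zeta_j$ with $\Lambda_\infty(\zeta_j)=\re^{\ri\alpha_j}\one$ and $|\zeta_j|\le2|\alpha|_\infty^{1/2}/a$.

\emph{Step 3: A Riesz product.} If $\alpha=0$, take $v=0$. Otherwise let $\rho_0$ be equal to $2|\alpha|_\infty^{1/2}/a$ on $[0,\pi]$ and to the opposite value on $(\pi,2\pi]$. Put $z_j:=\zeta_j/\rho_0$ and
\begin{equation*}
\rho_j:=\rho_{j-1}\big(1+\Rea(z_j\re^{\ri n_j^2t})\big)\,,\qquad v:=\rho_N\,.
\end{equation*}
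Since $|z_j|\le1$, the factors in parentheses are non-negative. So, as $n_j\to\infty$ with $n_1,\dots,n_{j-1}$ fixed, both $\rho_j\to\rho_{j-1}$ and $|\rho_j|\to|\rho_{j-1}|$ weak-$*$.

Now let first $n_N\to\infty$, then $n_{N-1}\to\infty$, and so on. In this iterated limit, $\int v\to\int\rho_0=0$ and $\|v\|_1\to\|\rho_0\|_1=4\pi|\alpha|_\infty^{1/2}/a$. Moreover,
\begin{equation*}
\Lambda_{n_j}(\rho_N)\longrightarrow\Lambda_{n_j}(\rho_j)\longrightarrow\Lambda_\infty(\rho_{j-1}z_j)\longrightarrow\Lambda_\infty(\rho_0z_j)=\re^{\ri\alpha_j}\one\,.
\end{equation*}
Here the first arrow stands for the limits in $n_N,\dots,n_{j+1}$, the second one is \eqref{eq:rwa}, and the third one stands for the limits in $n_{j-1},\dots,n_1$. There are only finitely many $\alpha$ and $j$, and $4\pi<13$. So all requirements are met if we choose $n_1$ large, then $n_2$ large, and so on.
\end{proof}

\begin{lemma}
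\label{lem:phases}
Let $\mu\in C^\infty(\TT^d,\RR)$ and $a,\eta>0$. Let $\cF\subset C^\infty(\TT^d,[-\pi,\pi])$ and $K\subset\bS\cap C^\infty$ be finite. Then there are $\nu_k\in C^\infty(\TT^d,\RR)$ with $\|\nu_k\|_\infty\le a$ and $\nu_k\to0$ weak-$*$ in $L^\infty$, and controls $u_{k,\varphi}$ of duration $2\pi/k^2$, such that for all large $k$
\begin{equation*}
\|u_{k,\varphi}\|_1\le\frac{13}a\|\varphi\|_\infty^{1/2}\qquad\text{and}\qquad\|U^0_{\mu+\nu_k}(u_{k,\varphi})\psi-\re^{\ri\varphi}\psi\|\le\eta\qquad(\varphi\in\cF,\ \psi\in K)\,.
\end{equation*}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. Split $\TT^d$ into cubes $C_1,\dots,C_N$, with centers $p_j$, on which every $\varphi\in\cF$ varies by at most $\varepsilon$. Choose smooth functions $0\le b_j\le1$, supported in the interior of $C_j$, such that $B:=\{\sum_jb_j<1\}$ has measure at most $\varepsilon^2$. Apply Lemma \ref{lem:ensemble} to the vectors $(\varphi(p_j))_j$, $\varphi\in\cF$, and let $v$ be the function belonging to $\varphi$. Define
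\begin{equation*}
F(x,\theta):=a\sum_{j=1}^Nb_j(x)\cos(n_j\theta)\,,\qquad\nu_k(x):=F(x,kx_1)\,,\qquad u_{k,\varphi}(t):=k^2v(k^2t)\,.
\end{equation*}
The bounds on $\nu_k$ and $u_{k,\varphi}$ are clear, and $\nu_k\to0$ weak-$*$ by the Riemann-Lebesgue lemma.

For $\psi\in K$ let $\Phi(t,x,\theta)$ solve
\begin{equation*}
\ri\partial_t\Phi=-\partial_\theta^2\Phi+v(t)\big(\mu(x)+F(x,\theta)\big)\Phi\,,\quad\Phi(0,x,\theta)=\psi(x)\,.
\end{equation*}
This equation is well-posed in every $H^s(\TT^{d+1})$, so each derivative of $\Phi$ in $(x,\theta)$ is bounded on $[0,2\pi]\times\TT^{d+1}$. For every $x$, the norm of $\Phi(t,x,\cdot)$ in $L^2(\TT)$ equals $|\psi(x)|$. For $x\in C_j\setminus B$ we have
\begin{equation*}
\Phi(2\pi,x,\theta)=\psi(x)\,\re^{-\ri\mu(x)\int v}\,\Lambda_{n_j}(v)(n_j\theta)\,.
\end{equation*}
Consequently $\|\Phi(2\pi)-\re^{\ri\varphi}\psi\|\le(2+\|\mu\|_\infty+2\|\psi\|_\infty)\varepsilon$. We take $\varepsilon$ so small that this is less than $\eta$ for all $\psi\in K$.

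The function $\psi_k(t,x):=\Phi(k^2t,x,kx_1)$ has the initial value $\psi$ and satisfies
\begin{equation*}
\ri\partial_t\psi_k+\Delta\psi_k-u_{k,\varphi}(\mu+\nu_k)\psi_k=\big(\Delta_x\Phi+2k\,\partial_{x_1}\partial_\theta\Phi\big)(k^2t,x,kx_1)\,.
\end{equation*}
The right-hand side is $O(k)$ uniformly, and the time interval has length $2\pi/k^2$. Thus
\begin{equation*}
\|U^0_{\mu+\nu_k}(u_{k,\varphi})\psi-\Phi(2\pi,x,kx_1)\|=O(1/k)\,,
\end{equation*}
and \eqref{eq:two-scale} completes the proof.
\end{proof}

We can now carry out one step of the construction. Property (ii) below says that it hardly disturbs the earlier steps.

\begin{proposition}
\label{prop:step}
Let $\mu\in C^\infty(\TT^d,\RR)$ and $a,\tau,\eta>0$. Let $K\subset\bS$ be compact, and let $\cV$ be a finite set of controls. Then there are $\nu\in C^\infty(\TT^d,\RR)$ with $\|\nu\|_\infty\le a$ and a finite set $\cU$ of controls of duration $\tau$ such that:
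\begin{enumerate}
\item[(i)] For every $\psi\in K$ there is $u\in\cU$ with
\begin{equation*}
\|U^0_{\mu+\nu}(u)\psi-\one\|\le q\|\psi-\one\|+\eta\qquad\text{and}\qquad\|u\|_1\le\frac{65\sqrt\pi}{a}\big(\|\psi-\one\|+\eta\big)^{1/4}.
\end{equation*}
\item[(ii)] For all $\psi\in K$ and $v\in\cV$ one has $\|U_{\mu+\nu}(v)\psi-U_\mu(v)\psi\|\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varepsilon:=\eta/7$, and cover $K$ by finitely many $\varepsilon$-balls with smooth centers $\psi'\in\bS$. For each center take the product $P$ from Lemma \ref{lem:contraction}, with $\tau/5$ in place of $\tau$. Only finitely many phases occur in these products. Only finitely many states occur when the factors are applied to $\psi'$ one after another, and they are smooth. Apply Lemma \ref{lem:phases} to these phases and states, with accuracy $\varepsilon$.

In each $P$, replace every factor $\re^{\ri\varphi}$ by the control $u_{k,\varphi}$ and every factor $\re^{\ri t\Delta}$ by the zero control of duration $t$. For large $k$ the resulting control $u$ has duration at most $\tau$. By unitarity, $\|U^0_{\mu+\nu_k}(u)\psi'-P\psi'\|\le5\varepsilon$. Also $\|u\|_1\le65\sqrt\pi\,a^{-1}\|\psi'-\one\|^{1/4}$. If $\|\psi-\psi'\|\le\varepsilon$, then
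\begin{equation*}
\|U^0_{\mu+\nu_k}(u)\psi-\one\|\le6\varepsilon+q\|\psi'-\one\|\le q\|\psi-\one\|+\eta\,.
\end{equation*}
Extending $u$ by zero to duration $\tau$ does not change the distance to $\one$. So (i) holds with $\nu=\nu_k$ for all large $k$.

For (ii), let $H:=-\Delta+V$. Its resolvent is compact, so $\int_\alpha^\beta\re^{\ri sH}\rd s$ is a compact operator. As $\nu_k\chi\to0$ weakly for every $\chi\in L^2$, we get $\int_\alpha^\beta\re^{\ri sH}\nu_k\chi\rd s\to0$ in norm. Approximating $s\mapsto v(s)\re^{-\ri sH}\chi$ in $L^1$ by step functions, we conclude that
\begin{equation*}
\int_0^tv(s)\,\re^{\ri sH}\nu_k\,\re^{-\ri sH}\chi\rd s\to0\,.
\end{equation*}
Lemma \ref{lem:averaging}, applied to the equation for $\re^{\ri tH}\psi(t)$, shows that $U_{\mu+\nu_k}(v)\to U_\mu(v)$ strongly. The convergence is uniform on $K$, so (ii) holds for all large $k$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p=1}]
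Cover $S$ by an increasing sequence of compact sets $S_j^0\subset\bS$ which are invariant under complex conjugation. With $H=-\Delta+V$, define the compact sets
\begin{equation*}
S_j:=\{\re^{-\ri tH}\psi:\psi\in S_j^0\,,\ 0\le t\le j\}\,.
\end{equation*}
Let $\mu_0\in C^\infty(\TT^d,\RR)$ and $\varepsilon>0$ be arbitrary. It suffices to find a suitable $\mu$ with $\|\mu-\mu_0\|_\infty\le2\varepsilon$.

\emph{The potential.} Suppose that $\mu_{j-1}$ and $\cU_1,\dots,\cU_{j-1}$ have been constructed. Let $\cV_j$ consist of the empty control and of all $u_l*\dots*u_{j-1}$ with $1\le l<j$ and $u_i\in\cU_i$. This set is finite. Hence
\begin{equation*}
K_j:=\{U_{\mu_{j-1}}(v)\psi:v\in\cV_j\,,\ \psi\in S_j\}
\end{equation*}
is compact, and it contains $S_j$. Apply Proposition \ref{prop:step} to $\mu_{j-1}$, $K_j$ and $\cV_j$, with $a=\varepsilon/j^2$ and $\tau=\eta=2^{-j}$. Call the resulting set of controls $\cU_j$, and put $\mu_j:=\mu_{j-1}+\nu$. The $\mu_j$ converge uniformly to a continuous $\mu$ with $\|\mu-\mu_0\|_\infty\le2\varepsilon$.

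\emph{The control.} We claim that every $\psi\in S_l$ can be steered to $\one$ in time $2^{1-l}$. Let $v_l$ be the empty control. Given $v_j\in\cV_j$ with $j\ge l$, put
\begin{equation*}
\chi_j:=U_{\mu_{j-1}}(v_j)\psi\in K_j\,,\qquad e_j:=\|\chi_j-\one\|\,.
\end{equation*}
Choose $u_j\in\cU_j$ for the state $\chi_j$ according to (i), and set $v_{j+1}:=v_j*u_j\in\cV_{j+1}$. By (ii), \eqref{eq:duhamel} and (i),
\begin{equation*}
e_{j+1}=\|U_{\mu_j}(u_j)U_{\mu_j}(v_j)\psi-\one\|\le2^{-j}+\|U_{\mu_j}(u_j)\chi_j-\one\|\le qe_j+(2+\|V\|_\infty)2^{-j}\,.
\end{equation*}
Since $q>1/2$, this gives $e_j=O(q^j)$, and then (i) gives $\|u_j\|_1=O(j^2q^{j/4})$. Therefore the infinite concatenation $u:=u_l*u_{l+1}*\cdots$ belongs to $L^1([0,2^{1-l}])$. Using \eqref{eq:duhamel} once more, we find
\begin{equation*}
\|U_\mu(v_j)\psi-\one\|\le e_j+\|u\|_1\|\mu-\mu_{j-1}\|_\infty\to0\,.
\end{equation*}
The solution with control $u$ is continuous in time, so $U_\mu(u)\psi=\lim_jU_\mu(v_j)\psi=\one$, as claimed.

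\emph{Conclusion.} Let $\psi_0,\psi_1\in S$ and $T>0$. Choose $l$ such that $\psi_0,\overline{\psi_1}\in S_l^0$ and $2^{1-l}\le T/2\le l$. The zero control of duration $T/2-2^{1-l}$ takes both states into $S_l$. So each of them can be steered to $\one$ in time $T/2$. Finally, if $\psi(t)$ solves \eqref{eq:torus} with control $u(t)$, then $\overline{\psi(T/2-t)}$ solves it with control $u(T/2-t)$. Hence $\one$ can be steered to $\psi_1$ in time $T/2$, and the theorem follows.
\end{proof}

\appendix

\section{Examples}
\label{sec:examples}

\begin{proof}[Proof of Theorem \ref{thm:p>1}(c)]
We construct a system $\dot x=u(t)g(t)$ with $g\in C([0,T],X)$. Its reachable set $\cR^{\cZ}_T(0)$ is a vector space. We use the following theorem of Talagrand \cite{Tal}. If $0\in S$ and $w(S)<\infty$, then $S$ lies in the closed convex hull of a sequence $(a_n)_{n\ge1}$ with $\|a_n\|\le Cw(S)/\sqrt{\log(n+1)}$, where $C$ is absolute.

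Let $S^1,S^2,\dots$ be GC-sets. We may assume that they contain $0$ and that $X$ is separable. Choose $\varepsilon_l>0$ with $\sum_l\varepsilon_lw(S^l)<\infty$. It suffices to reach every point of $K:=\bigcup_l\varepsilon_lS^l$. By Lemma \ref{lem:tails} and dominated convergence, $w(Q_nK)\le\sum_l\varepsilon_lw(Q_nS^l)\to0$. So there are $0=n_0<n_1<\cdots$ such that $K_j:=(Q_{n_j}-Q_{n_{j+1}})K$ has width at most $C8^{-j}$.

Apply Talagrand's theorem to $K_j$, and project the sequence onto the finite-dimensional span of $K_j$. The projected vectors $a_{jn}$ span this space and tend to $0$. So finitely many of them, say those with $n\le N_j$, have the same absolutely convex hull as the whole sequence. Thus every $\xi\in K$ can be written as
\begin{equation*}
\xi=\sum_{j\ge0}\sum_{n\le N_j}\lambda_{jn}a_{jn}\qquad\text{with}\qquad\sum_n|\lambda_{jn}|\le1\quad\text{for all }j\,.
\end{equation*}
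Choose disjoint closed intervals $I_{jn}\subset(2^{-j-1}T,2^{-j}T)$ of length $2^{-j-2}Tn^{-2}$, and put $c_{jn}:=4^j\sqrt{\log(n+1)}$. Let $g:=c_{jn}a_{jn}$ on $I_{jn}$, let $g(0)=g(T)=0$, and interpolate affinely in between. Since $\|c_{jn}a_{jn}\|\le C2^{-j}$, the function $g$ is continuous. The control which equals $\lambda_{jn}/(c_{jn}|I_{jn}|)$ on $I_{jn}$ and vanishes elsewhere reaches $\xi$, and
\begin{equation*}
\int_0^T\Psi(u)\rd t\le C\sum_{j,n}\frac{|\lambda_{jn}|}{c_{jn}}\sqrt{j+\log(n+1)}\le C'\sum_j4^{-j}\sqrt{j+1}<\infty\,.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
\label{rem:theta}
Let $X=\ell^2$ and $Y=\{y:\sum_kky_k^2<\infty\}$. This embedding is not Hilbert-Schmidt. The projection of the unit ball of $Y$ onto the coordinates $2^j\le k<2^{j+1}$ lies in the convex hull of $N_j\le5^{2^j}$ vectors $a_{jn}$ of norm $2^{1-j/2}$, obtained from a $\frac12$-net of the sphere. The above construction with $c_{jn}:=2^{j/2}/(j+1)$ reaches each point of this ball with
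\begin{equation*}
\int_0^T|u|\log^\theta(\re+|u|)\rd t\le C\sum_j(j+1)2^{(\theta-1/2)j}\,.
\end{equation*}
The sum is finite for $0\le\theta<1/2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:HS}(b)]
There are an orthonormal sequence $(e_k)$ in $X$ and a non-increasing sequence $(a_k)\in\ell^2$ of positive numbers such that $(a_ke_k)$ is an orthonormal basis of $Y$. Identify the plane spanned by $e_{2k-1}$ and $e_{2k}$ with $\mathbb C$. Let $A$ act on it as multiplication by $2\pi\ri2^k/T$, and let $A$ vanish on the orthogonal complement of all these planes. With $b:=\sum_ka_{2k-1}e_{2k-1}$, the $k$-th complex coordinate of $x(T)-x(0)$ is
\begin{equation*}
a_{2k-1}\int_0^Tu(t)\,\re^{-2\pi\ri2^kt/T}\rd t\,.
\end{equation*}
Every element of $Y$ has complex coordinates $a_{2k-1}z_k$ with $(z_k)\in\ell^2$. By a theorem of Banach \cite[Chap.~XII, Sec.~7]{Zyg}, every $\ell^2$-sequence consists of the Fourier coefficients at the frequencies $2^k$ of some continuous real function. This proves the claim.
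\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:banach}(b)]
By the Maurey-Pisier theorem \cite{MP}, for every $n$ there are $e^n_1,\dots,e^n_n\in X$ with $|\lambda|_{\kappa_0}\le\|\sum_k\lambda_ke^n_k\|\le2|\lambda|_{\kappa_0}$ for all $\lambda\in\RR^n$. Given positive integers $n_j$, split $[2^{-j-1}T,2^{-j}T]$ into $n_j$ equal intervals. On the $k$-th one, let $g$ be $2^{-j}e_k^{n_j}$ times the tent function of height $1$. With $g(0)=0$ this defines a continuous function. For $\dot x=u(t)g(t)$, the set $K$ reached from $0$ with $|u|\le1$ contains all points $4^{-j-1}Tn_j^{-1}\sum_k\pm e^{n_j}_k$. There are at least $\re^{cn_j}$ sign vectors with mutual Hamming distance at least $n_j/4$. So $K$ contains that many points with mutual distance at least $c\,4^{-j}n_j^{1/\kappa_0-1}$.

Suppose that $\cR^p_T(0)$ is a countable union of sets with $\log N(\cdot,\varepsilon)=O(h(\varepsilon))$, where $h$ is non-increasing. By Baire's theorem in $L^\infty([0,T])$, the closure of one of them contains a translate of a positive multiple of $K$. Hence
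\begin{equation*}
n_j\le C\,h\big(c'4^{-j}n_j^{1/\kappa_0-1}\big)\quad\text{for all large }j\,.
\end{equation*}
If $\kappa_0=1$, this is false when $n_j\ge j\,h(8^{-j})$. If $\kappa_0>1$ and $h(\varepsilon)=\varepsilon^{-\alpha}$ with $0\le\alpha<\kappa_0'$, it is false when $n_j=2^{j^2}$.
\end{proof}

\section{A Technical Lemma}
\label{sec:technical}

The following averaging principle is standard; related statements are used in \cite{BMS,Cha}.

\begin{lemma}
\label{lem:averaging}
Let $B_k(t)$ and $B(t)$, $t\in[0,T]$, be strongly measurable families of bounded operators on a Banach space $X$, whose norms are bounded by one function $b\in L^1([0,T])$. Assume that $\int_0^t(B_k(s)-B(s))\xi\rd s\to0$ for all $t$ and all $\xi\in X$. Then the solutions of $\dot x_k=B_kx_k$ and $\dot x=Bx$ with a common initial value satisfy $x_k\to x$ uniformly.
\end{lemma}

\begin{proof}
Put $r_k(t):=\int_0^t(B_k(s)-B(s))x(s)\rd s$. Approximating the continuous function $x$ uniformly by step functions, we see that $r_k(t)\to0$ for each $t$. The $r_k$ are equicontinuous, so $\|r_k\|_\infty\to0$. Finally, $x_k(t)-x(t)=r_k(t)+\int_0^tB_k(x_k-x)\rd s$, and Gronwall's lemma gives $\|x_k-x\|_\infty\le\re^{\|b\|_1}\|r_k\|_\infty$.
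\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Amb} A. Ambrosetti, \emph{Un teorema di esistenza per le equazioni differenziali negli spazi di Banach}, Rend. Sem. Mat. Univ. Padova 39 (1967), 349--361.
\bibitem{AK} D. V. Anosov and A. B. Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trans. Moscow Math. Soc. 23 (1970), 1--35.
\bibitem{BMS} J. M. Ball, J. E. Marsden, and M. Slemrod, \emph{Controllability for distributed bilinear systems}, SIAM J. Control Optim. 20 (1982), 575--597.
\bibitem{BM} P. L. Bartlett and S. Mendelson, \emph{Rademacher and Gaussian complexities: risk bounds and structural results}, J. Mach. Learn. Res. 3 (2002), 463--482.
\bibitem{Bea} K. Beauchard, \emph{Local controllability of a 1-D Schr\"odinger equation}, J. Math. Pures Appl. 84 (2005), 851--956.
\bibitem{BL} K. Beauchard and C. Laurent, \emph{Local controllability of 1D linear and nonlinear Schr\"odinger equations with bilinear control}, J. Math. Pures Appl. 94 (2010), 520--554.
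\bibitem{BP} K. Beauchard and E. Pozzoli, \emph{Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms}, arXiv:2410.02383.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{BCC19} N. Boussa\"id, M. Caponigro, and T. Chambrion, \emph{On the Ball-Marsden-Slemrod obstruction for bilinear control systems}, arXiv:1903.05846.
\bibitem{BCC20} N. Boussa\"id, M. Caponigro, and T. Chambrion, \emph{Regular propagators of bilinear quantum systems}, J. Funct. Anal. 278 (2020), 108412.
\bibitem{BD} N. Boussa\"id and A. Duca, \emph{$H^1$ local exact controllability of some one-dimensional bilinear Schr\"odinger equations}, arXiv:2504.16641.
\bibitem{BDR} R. Buffe, A. Duca, and T. Robert, \emph{Low-regularity evolution and control for the nonlinear Schr\"odinger equation with singular bilinear interactions}, arXiv:2611.33122.
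\bibitem{Cha} T. Chambrion, \emph{Periodic excitations of bilinear quantum systems}, Automatica 48 (2012), 2040--2046.
\bibitem{CT} T. Chambrion and L. Thomann, \emph{A topological obstruction to the controllability of nonlinear wave equations with bilinear control term}, SIAM J. Control Optim. 57 (2019), 2315--2327.
\bibitem{Dirr} G. Dirr, \emph{Compactness of fixed point maps and the Ball-Marsden-Slemrod conjecture}, arXiv preprint, November 2021.
\bibitem{DN} A. Duca and V. Nersesyan, \emph{Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation}, J. Eur. Math. Soc. 27 (2025).
\bibitem{Dud} R. M. Dudley, \emph{The sizes of compact subsets of Hilbert space and continuity of Gaussian processes}, J. Funct. Anal. 1 (1967), 290--330.
\bibitem{Fuj} D. Fujiwara, \emph{Concrete characterization of the domains of fractional powers of some elliptic differential operators of the second order}, Proc. Japan Acad. 43 (1967), 82--86.
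\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.
\bibitem{LK} J.-S. Li and N. Khaneja, \emph{Control of inhomogeneous quantum ensembles}, Phys. Rev. A 73 (2006), 030302.
\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.
\bibitem{Ner} V. Nersesyan, \emph{Small-time global exact controllability of nonlinear Schr\"odinger equations on the circle with bilinear controls}, arXiv:2611.29575.
\bibitem{NN} V. Nersesyan and H. Nersisyan, \emph{Global exact controllability in infinite time of Schr\"odinger equation}, J. Math. Pures Appl. 97 (2012), 295--317.
\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp.~5, \'Ecole Polytechnique.
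\bibitem{Rud} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.
\bibitem{Shi} A. Shirikyan, \emph{Euler equations are not exactly controllable by a finite-dimensional external force}, Phys. D 237 (2008), 1317--1323.
\bibitem{Tal} M. Talagrand, \emph{Regularity of Gaussian processes}, Acta Math. 159 (1987), 99--149.
\bibitem{ZFB} A. Zuyev, L. Feng, and P. Benner, \emph{Estimates of the Kolmogorov $n$-width for nonlinear transformations with application to distributed-parameter control systems}, arXiv:2403.06029.
\bibitem{Zyg} A. Zygmund, \emph{Trigonometric Series}, Vol.~II, 2nd ed., Cambridge University Press, 1959.
\bibitem{Zyg74} A. Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974), 189--201.
\end{thebibliography}

\end{document}
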